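# Encoding the Modulo-Two Sum without a Common Clock

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Slepian–Wolf theorem remains valid when the encoders share no block boundaries. The Körner–Marton theorem is shown not to. For every doubly symmetric binary source with crossover probability $0<p<\frac12$, sliding-block encoders, or block encoders with independent offsets, need a sum rate of at least $2h(p)+p\,h(p)(1-h(p))^2$. A coding technique that filters the sources and then quantizes them is proposed. Its single-letter rate region is proven optimal for independent sources with decoder side information, and asymptotically optimal for weak correlation and for many encoders.

## I. Introduction

There are two basic ways to compress distributed sources. In Slepian–Wolf (SW) coding [1], the encoders bin their sources independently. In Körner–Marton (KM) coding [2], they apply the *same* linear map to the *same* block of time, and the decoder adds the results. This article asks whether the gain of the second technique survives when the encoders cannot agree on a block of time.

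In the basic scenario, uniform binary sources $X_1,X_2$ disagree with probability $p$, and the decoder wants $Z=X_1\oplus X_2$. Each encoder is either time-invariant (a sliding-block code) or runs on a private clock of random phase. The decoder may know the phases. With a common clock, the least sum rate is $2h(p)$ [2].

Several classical theorems need no clock. Gray, Neuhoff and Ornstein [3] showed that sliding-block codes attain the rate-distortion function, and Kieffer [4] carried multiterminal source coding theorems over to such codes. Willems [5] proved that the SW region is achievable under total block asynchronism; see also [6], [7]. For our problem, these results place the least sum rate between $2h(p)$ and $1+h(p)$. We know of no earlier work that narrows this interval.

We prove that the KM rate is unattainable for every $p\in(0,\frac12)$ (Thm. 1). The loss is a vanishing fraction of the rate as $p\to0$. As $p\to\frac12$, it is almost the entire gain over SW coding (Cor. 2). For independent sources with side information about their sum, we find the exact region, for any number $K$ of encoders (Thm. 3). For every $p$, we find the least sum rate to within $o(1)$ as $K\to\infty$. It is $K-\Theta(\log K)$, against $Kh(p)$ with a common clock (Cor. 1).

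The loss has the following cause. Given a syndrome and the past of the source, the present symbol is either determined or uniform. The KM rate requires both encoders to have the same determined positions. Without a clock, they must extract these positions from their sources, and Witsenhausen's bound [8] prevents exact agreement.

Asynchronism is known to rule out time sharing [9], but the KM scheme uses no time sharing. Quasi-cyclic codes preserve linear structure under delays that are short relative to the block [10]. Work on the modulo-sum problem for general sources [11], [12] assumes aligned blocks. Our second converse builds on the argument of Shamai and Wyner [13]. Adding separately quantized sources appears in [14]. Applying one map to short blocks of nearly identical sources, as in Sec. III-A, is the fixed block-length (B-L) technique of Dueck [15], Shirani and Pradhan [16], and Padakandla [17].

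We do not determine the exact region for fixed $K$ and $0<p<\frac12$. As $p\to0$, our two bounds on the loss differ by a factor of order $\log\frac1p$.

## II. Preliminaries: Notation and problem statement

Logarithms are to base 2. We write $h$ for binary entropy, $h^{-1}$ for its inverse with values in $[0,\frac12]$, and $c\star d=c(1-d)+d(1-c)$. An underline collects the objects of all encoders. A process without a time index is the whole two-sided sequence. $\bar H$ denotes entropy rate, and $\bar H(A|B)=\bar H(A,B)-\bar H(B)$. Define
$$\lambda(R)=-\ln\big(1-2h^{-1}(1-R)\big),\qquad F(x)=h\Big(\frac{1-e^{-x}}2\Big).$$
The function $F$ is increasing and strictly concave, $F(\lambda(R))=1-R$, and
$$F\Big(\sum_k\lambda(R_k)\Big)=h\big(h^{-1}(1-R_1)\star\cdots\star h^{-1}(1-R_K)\big).\tag{1}$$

Let $K\ge2$. The vectors $(X_{1,i},\dots,X_{K,i},Z_i,T_i)$, $i\in\mathbb Z$, are IID. Here $Z_i$ is Bernoulli$(p)$ with $0<p\le\frac12$, and $T_i$ is finite-valued side information at the decoder. Given $(Z_i,T_i)$, the $K$ source bits are uniform subject to $\bigoplus_kX_{k,i}=Z_i$. Put $\rho=1-2p$ and $\eta=H(Z_0|T_0)$, and assume $0<\eta<1$.

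**Definition 1.** Encoder $k$ has a clock $\Omega_{k,i}=i+D_k \bmod N_k$, where $D_k$ is uniform modulo $N_k$. The $D_k$ are independent of one another and of $(\underline X,T)$. A *code* consists of periods $N_k$, a window $w$, and finite-valued maps
$$U_{k,i}=f_k\big(\Omega_{k,i},X_{k,i-w}^{i+w}\big),\qquad \hat Z_i=f_0\big(\underline U_{i-w}^{i+w},T_{i-w}^{i+w}\big).$$
A tuple $\underline R\in[0,1]^K$ is *achievable* if, for every $\gamma>0$, some code has $\bar H(U_k)\le R_k+\gamma$ for all $k$ and $P_e=P(\hat Z_0\ne Z_0)\le\gamma$. Let $\mathcal R$ be the set of achievable tuples and $R_{\rm sum}$ their least sum.

Totally asynchronous block codes are a special case: the encoder emits its index at the end of each block, and blanks elsewhere. Revealing $\Omega_k$ to the decoder costs no rate. With a common clock, the argument of [2] gives the region $R_k\ge\eta$ for all $k$, that is,
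$$\max_k\lambda(R_k)\le\lambda(\eta).\tag{2}$$

Ordinary sliding-block codes have $N_k=1$. They achieve the same region $\mathcal R$, as we now show. For $b\in\mathbb N$, say that $X_k$ has a *marker* at $i$ if $X_{k,i-b+1}^{i}=0\cdots01$.

**Lemma 1.** $\mathcal R$ is unchanged if we require $N_k=1$ for all $k$.

*Proof.* Fix a code and let $L\ge b$. Let $\Omega'_{k,i}$ be the distance, modulo $N_k$, from $i$ back to the last marker of $X_k$ in $(i-(2k+1)L,\ i-2kL]$, and $0$ if there is none.

Fix an interval $[-n,n]$. The variables $\Omega'_{k,-n}$ depend on disjoint stretches of time that precede it. So they are independent of one another and of $(\underline X,T)$ on the interval. The distance from a fixed time to the last marker has a non-increasing pmf bounded by $2^{-b}$. Hence, as $L\to\infty$ and then $b\to\infty$, each $\Omega'_{k,-n}$ becomes uniform. With probability tending to one, $\Omega'_k$ also advances by one at every step of the interval.

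Replacing $\Omega_k$ by $\Omega'_k$ thus gives sliding-block codes whose finite-dimensional laws converge to those of the original code. Their error probabilities converge. The entropy rate is upper semicontinuous, being the infimum of normalized block entropies. ∎

We use four known facts.

**(F1)** For jointly stationary finite-valued processes, $\bar H(A|B)=H(A_0|A_{<0},B)$ (Pinsker's formula).

**(F2)** For $c\in[0,\frac12]$, the map $u\mapsto h(c\star h^{-1}(u))$ is convex (Mrs. Gerber's lemma [18]).

**(F3)** $4\delta(1-\delta)\le h(\delta)\le\sqrt{4\delta(1-\delta)}$.

**(F4)** Let $K=2$, and let $\varphi_k$ be a square-integrable complex function of $(X_k,D_k)$. For $0<\beta\le1$ with $\beta\ge\rho$,
$$|E\varphi_1\varphi_2-E\varphi_1E\varphi_2|\le\frac\rho\beta\,\|\varphi_1\|_{1+\beta}\|\varphi_2\|_{1+\beta}.$$

To obtain (F4), average over the $D_k$ and expand in the Walsh basis. The left side is at most $\frac\rho\beta\sum_S\beta^{|S|}|\hat\varphi_1(S)\hat\varphi_2(S)|$. Now apply Cauchy–Schwarz and Bonami's inequality $\sum_S\beta^{|S|}|\hat\varphi(S)|^2\le\|\varphi\|_{1+\beta}^2$ [19]. For centered functions and $\beta=1$, (F4) is Witsenhausen's bound.

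## III. Clockless coding of a pair of sources

**Example 1.** Let $K=2$, $0<p<\frac12$, and $T$ be constant. This is the source of [2], and $\eta=h(p)$.

We first prove that the KM rate is not achievable for Ex. 1, and then construct codes that approach it for small $p$. The following variables are defined for any $K$ and are used again in Sec. IV.

Fix a code. Write $R_k=\bar H(U_k)$, $s_k=1-R_k$ and $\epsilon=h(P_e)$. Every achievable tuple dominates a limit of such rates along which $\epsilon\to0$. In each converse we therefore derive inequalities that are continuous in the rates and in $\epsilon$, and then set $\epsilon=0$. The resulting bounds remain true when rates increase.

Let
$$A_k=E\big[(-1)^{X_{k,0}}\,\big|\,X_{k,<0},U_k\big],\qquad a_k=(-1)^{X_{k,0}}A_k,\qquad \delta_k=\frac{1-|a_k|}2.$$
Thus $(1+a_k)/2$ is the posterior probability of the true symbol, and *$a_k$ is a function of $(X_k,D_k)$ alone*. Given $|a_k|=t>0$, we have $a_k=t$ with probability $(1+t)/2$. In particular $Ea_k=Ea_k^2$.

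Since $\bar H(X_k,U_k)=1$, (F1) gives
$$s_k=H(X_{k,0}|X_{k,<0},U_k)=Eh(\delta_k)=-E\log\frac{1+a_k}2.\tag{3}$$
As $4\delta_k(1-\delta_k)=1-a_k^2$, (F3) and Jensen's inequality yield
$$s_k^2\le1-Ea_k^2\le s_k.\tag{4}$$
Finally, let $\mathcal F$ be generated by $(\underline X_{<0},\underline U,Z)$, and put $\sigma=H(\underline X_0|\mathcal F)=\bar H(\underline X|\underline U,Z)$.

**Lemma 2.** $\sigma\ge\sum_ks_k-(1-\eta)-\epsilon$.

*Proof.* Fano's inequality gives $H(Z_0|\underline U,T)\le\epsilon$. Since $\bar H(\underline X|T)=K-1+\eta$,
$$K-1+\eta-\sum_kR_k\le\bar H(\underline X|\underline U,T)=\bar H(Z|\underline U,T)+\bar H(\underline X|\underline U,T,Z)\le\epsilon+\sigma.\qquad∎$$

**Lemma 3.** Let $K=2$. Every achievable pair satisfies $R_1,R_2\ge\eta$ and
$$R_1+R_2\ge2\eta+p\,\eta(1-\eta)^2.$$

*Proof.* As $Z_0$ is $\mathcal F$-measurable, $\sigma=H(X_{k,0}|\mathcal F)\le s_k$ for both $k$. Lemma 2 then gives $R_k\ge\eta-\epsilon$. With $\Delta=R_1+R_2-2\eta$, it also gives
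$$(s_1-\sigma)+(s_2-\sigma)\le\Delta+2\epsilon.$$

The variable $c=(-1)^{X_{k,0}}E[(-1)^{X_{k,0}}|\mathcal F]$ is the same for both $k$, again because $Z_0$ is $\mathcal F$-measurable. The difference $s_k-\sigma$ is the expected divergence between the posteriors of $X_{k,0}$ given $\mathcal F$ and given $(X_{k,<0},U_k)$. By Pinsker's inequality it is at least $E(c-a_k)^2/(2\ln2)$. Hence
$$\Delta+2\epsilon\ge\frac{E(a_1-a_2)^2}{4\ln2}.$$

By Witsenhausen's bound,
$$E(a_1-a_2)^2\ge(1-\rho)(\operatorname{Var}a_1+\operatorname{Var}a_2).$$
By (4), $\operatorname{Var}a_k=Ea_k^2\,(1-Ea_k^2)\ge R_k(1-R_k)^2$.

Set $\epsilon=0$ and $\kappa=p/(2\ln2)$. The derivative of $R(1-R)^2$ is at least $-\frac13$, and $R_k\ge\eta$. Therefore
$$\Delta\ge\kappa\sum_kR_k(1-R_k)^2\ge\kappa\Big(2\eta(1-\eta)^2-\frac\Delta3\Big).$$
The claim follows, since $2\kappa/(1+\kappa/3)\ge p$ for $p\le\frac12$. ∎

*Remark 1.* Where does the KM scheme use its clock? For a linear block code, $a_k=1$ if some word in the row space of the parity-check matrix ends at the present position, and $a_k=0$ otherwise. This is a bit of mean about $h(p)$ on which the encoders agree exactly. Lemma 3 shows that nonlinear codes cannot avoid the need for such agreement.

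### A. Fixed block-length markers for strongly correlated sources

Both of our coding techniques use one time-invariant linear map. Let $g_0=1$, let $g_1,\dots,g_{m-1}$ be independent uniform bits, and define
$$W_{k,i}=\bigoplus_{j=0}^{m-1}g_jX_{k,i-j},\qquad V_i=\bigoplus_kW_{k,i}=\bigoplus_{j=0}^{m-1}g_jZ_{i-j}.$$
The next lemma shows that partial knowledge of $V$ suffices to recover $Z$. Its first step is the classical analysis of the first constraint length of a convolutional code [20].

**Lemma 4.** Fix $\gamma>0$. Suppose that for every large $m$ we have encoders, selected at random together with $g$, from whose outputs a sliding-window rule computes sets $S_i\subseteq\{0,1\}^m$. Put $S'_i=S_i\oplus V_i^{i+m-1}$, and suppose that

(a) $(S'_i,Z,T)$ is independent of $g$, and

(b) with probability $1-e^{-\Omega(m)}$, $S_i'$ contains the zero word and has at most $2^{m(1-\eta-2\gamma)}$ elements.

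Then, at an additional rate of at most $\gamma$ per encoder, the average of $P_e$ over the selection tends to zero as $m\to\infty$.

*Proof.* First suppose the decoder knows $Z_{i-m+1}^{i-1}$. It lists the words $z\in\{0,1\}^m$ whose conditional probability given $T_i^{i+m-1}$ is at least $2^{-m(\eta+\gamma)}$. There are at most $2^{m(\eta+\gamma)}$ of them. By Hoeffding's inequality, they include $Z_i^{i+m-1}$ with probability $1-e^{-\Omega(m)}$. The decoder picks a listed word whose filtered version lies in $S_i$ and outputs its first symbol.

Suppose the first symbol of $z$ is wrong. The filtered version of $z$ differs from $V_i^{i+m-1}$ by a word whose $j$th bit, $0\le j<m$, is $g_j$ plus a function of $g_0,\dots,g_{j-1}$. By (a), given $(S_i',Z,T)$, this difference is uniform over the words that begin with 1. So the step fails with probability at most $2^{1-\gamma m}+e^{-\Omega(m)}$.

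To supply a known past, choose distinct primes $q_k\ge2/\gamma$ and let $Q=\prod_kq_k$. Encoder $k$ enlarges its clock period and additionally sends $2m$ consecutive raw symbols in every $q_km$. Whatever its phase, it reveals the blocks $[jm,(j+1)m)$ for all $j$ in some residue class modulo $q_k$.

By the Chinese remainder theorem, one of any $Q$ consecutive blocks is revealed by all encoders. The decoder starts from the latest run of $m$ symbols revealed by all encoders, and reaches time 0 in at most $Qm$ steps. A union bound over these steps completes the proof. ∎

Return to Ex. 1 with $p$ small. We let both encoders send $W_k$ for a fixed time after each marker. Markers must be long enough to be rare, and short enough to appear usually in both sources together. Take
$$b=\Big\lceil3\log\frac1p\Big\rceil,\qquad\mu=2^{-b},\qquad\mu'=\mu(1-p)^b,\qquad l=\Big\lceil\frac{\eta+\eta^2}{\mu'}\Big\rceil.$$
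At a given time, a marker occurs in one given source with probability $\mu$, and in both with probability $\mu'$.

Let $J_k$ be the set of times $i$ such that $X_k$ has a marker in $(i-l,i]$. Encoder $k$ outputs $W_{k,i}$ for $i\in J_k$, and a blank otherwise. Since $\mu\le p^3$ and $bp=O(\eta)$, for every $g$ we have
$$\bar H(U_k)\le h(\mu)+l\mu=\eta+O(\eta^2).$$

Markers cannot overlap. So the events of a common marker at two different times are either disjoint or independent. For small $p$, Bonferroni's inequality gives
$$P(0\in J_1\cap J_2)\ge l\mu'-\tfrac12(l\mu')^2\ge\eta+\tfrac13\eta^2\ge\eta+3p^3.$$

Let $S_i$ consist of the words that agree with $W_1\oplus W_2$ on $J_1\cap J_2\cap[i,i+m)$. Then $S_i'$ is the set of words vanishing at these positions, so (a) holds. The number of such positions depends on at most $m+l+b$ independent source pairs, each of which changes it by at most $l+b$. As $l$ and $b$ stay fixed while $m$ grows, McDiarmid's inequality gives (b) with $\gamma=p^3$. Lemmas 3 and 4 now yield our first theorem.

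**Theorem 1.** The KM theorem fails without a common clock. In Ex. 1, for every $0<p<\frac12$,
$$R_{\rm sum}\ge2h(p)+p\,h(p)(1-h(p))^2.$$
As $p\to0$, $R_{\rm sum}\le2h(p)+O(h(p)^2)$.

## IV. Clockless coding at arbitrary correlation

Markers rarely coincide when the sources are weakly correlated. We treat the general model in three steps: a code that needs no agreement between encoders, a converse that matches it for independent sources, and a perturbation of that converse.

### A. Filtering before quantization

**Theorem 2.** For every $K$, $p$ and $T$, a tuple $\underline R$ is achievable if
$$\sum_{k=1}^K\lambda(R_k)\le\lambda(\eta).\tag{5}$$

*Remark 2.* The maximum in (2) has become a sum. The symmetric point of (5) has sum rate $K-KF(\lambda(\eta)/K)$. By strict concavity of $F$, this is always below the SW sum rate $K-1+\eta$.

*Remark 3.* The quantizers below are neither linear nor aligned. The decoder adds their outputs and sees $V$ through additive noise. The filter acts as a rate-one channel code, whose redundancy is that of $Z$ given $T$.

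*Proof.* The set $\mathcal R$ is closed. By (1), it suffices to achieve $R_k=1-h(d_k)$ whenever $d_k\in[0,\frac12]$ and $d=d_1\star\cdots\star d_K$ has $h(d)<1-\eta$. Take any $\gamma>0$ with $d+\gamma\le\frac12$ and $h(d+\gamma)\le1-\eta-2\gamma$.

By the rate-distortion theorem, there are a length $n$ and maps $Q_k:\{0,1\}^n\to\{0,1\}^n$ with at most $2^{n(1-h(d_k)+\gamma)}$ values and mean Hamming distortion at most $nd_k$ on a uniform input. This length stays fixed as $m$ grows.

Let $N_k\ge m+2n$ be a multiple of $n$. Encoder $k$ uses its clock to cut $W_k$ into frames of length $n$. For each encoder and each frame of a clock period, independently select a uniform dither $B\in\{0,1\}^n$ and a uniform coordinate permutation $\pi$. These are part of the code.

For a frame with content $y$, the encoder sends $Q_k(\pi y\oplus B)$. It also reveals its clock. For every selection, its rate is at most $1-h(d_k)+\gamma$. The decoder forms
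$$\hat y=\pi^{-1}\big(Q_k(\pi y\oplus B)\oplus B\big),$$
and thereby obtains a process $\hat W_k$. With $B'=\pi y\oplus B$, the error in the frame is $\pi^{-1}(Q_k(B')\oplus B')$.

Condition on $\underline X$, $T$, $g$ and the clocks. The pairs $(\pi,B')$ of the frames meeting $[i,i+m)$ are then independent and uniform. So the conditional law of the errors in this window depends only on the clocks. The errors of different encoders are independent, and each bit of $\hat W_k$ is wrong with probability at most $d_k$.

It follows that $\bigoplus_k\hat W_k$ differs from $V$ in at most $md$ positions of the window on average. This count depends on at most $K(m/n+2)$ independent frame errors, each of which changes it by at most $n$. By McDiarmid's inequality, it exceeds $m(d+\gamma)$ with probability $e^{-\Omega(m)}$.

Let $S_i$ be the Hamming ball of radius $m(d+\gamma)$ around this window of $\bigoplus_k\hat W_k$. It has at most $2^{mh(d+\gamma)}$ elements, and $S_i'$ is a function of the errors. Thus (a) and (b) of Lemma 4 hold. Fix a selection with small $P_e$, and let $\gamma\to0$. ∎

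### B. A matching converse for independent sources

**Theorem 3.** (i) If $p=\frac12$, then $\mathcal R$ is exactly the region (5).

(ii) For every $p$, each achievable tuple satisfies
$$\sum_{k\ne j}\lambda(R_k)\le\lambda(\eta)\qquad\text{for all }j.$$
In particular, (5) is exact on every face $R_j=1$, and the KM point $(\eta,\dots,\eta)$ is not achievable for any $K\ge3$.

*Proof.* Fix a code, for now with arbitrary $p$. On the vectors $\underline x$ with $\bigoplus_kx_k=Z_0$, define the $\mathcal F$-measurable pmf
$$q(\underline x)\ \propto\ \prod_k\frac{1+(-1)^{x_k}A_k}2.$$
Its normalizing constant is $\frac12\big(1+(-1)^{Z_0}\prod_kA_k\big)=\frac12\big(1+\prod_ka_k\big)$. This constant is at least the weight of the true vector, so its logarithm is integrable by (3).

Entropy is at most cross-entropy, so
$$\sigma\le-E\log q(\underline X_0)=\sum_ks_k+E\log\Big(1+\prod_ka_k\Big)-1.$$
Together with Lemma 2, this gives
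$$\eta\le\epsilon+E\log\Big(1+\prod_ka_k\Big).\tag{6}$$

Let $\tilde a_k$ be independent variables with the laws of the $a_k$, and put $\tilde\delta_k=(1-|\tilde a_k|)/2$ and $\tilde\delta=\tilde\delta_1\star\cdots\star\tilde\delta_K$. Then $|\prod_k\tilde a_k|=1-2\tilde\delta$. Given the magnitudes, a nonzero product is negative with probability $\tilde\delta$. Applying (F2) and Jensen's inequality to one variable at a time, and using (1) and (3), we get
$$E\log\Big(1+\prod_k\tilde a_k\Big)=1-Eh(\tilde\delta)\le1-F\Big(\sum_k\lambda(R_k)\Big).\tag{7}$$

If $p=\frac12$, the sources are independent, and hence so are the $a_k$. Then (6) and (7) give (5). With Thm. 2, this proves (i).

For (ii), the case $K=2$ is in Lemma 3, so let $K\ge3$. Put $Z'=Z\oplus X_j$ and $T'=(T,X_j)$. The sources $X_k$, $k\ne j$, form an instance of our model with sum $Z'$, side information $T'$ and $p=\frac12$. Since $X_j$ is independent of $(Z,T)$, we have $H(Z'_0|T'_0)=\eta$.

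The process $U_j$ is a function of $T'$ and $D_j$, and $D_j$ is independent of all variables of the new instance. Therefore $H(Z_0'|(U_k)_{k\ne j},T')\le\epsilon$. This is the only property of the decoder used in Lemma 2, so the argument for (i) applies. ∎

*Remark 4.* Let $K=2$ and $p=\eta=\frac12$. The least symmetric rate is $0.5$ with a common clock and about $0.679$ without one. SW coding needs $0.75$.

**Corollary 1.** Fix the law of $(Z_0,T_0)$. As $K\to\infty$,
$$R_{\rm sum}=K-\frac{\lambda(\eta)}2\log\frac{2eK}{\lambda(\eta)}+O\Big(\frac{\log K}K\Big).$$

*Proof.* Summing Thm. 3(ii) over $j$ gives $\sum_k\lambda(R_k)\le K\lambda(\eta)/(K-1)$. By concavity of $F$ and Thm. 2,
$$KF\Big(\frac{\lambda(\eta)}K\Big)\le K-R_{\rm sum}\le KF\Big(\frac{\lambda(\eta)}{K-1}\Big).$$
Now use the expansion, as $x\to0$,
$$F(x)=\frac x2\log\frac{2e}x+O\Big(x^2\log\frac1x\Big).\tag{8}$$
∎

### C. Weakly correlated sources via hypercontractivity

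For $p<\frac12$, the variables $a_1,a_2$ are dependent. The last step bounds the effect of this dependence on (6), uniformly over all codes.

**Theorem 4.** Let $K=2$ and $\iota=1-\eta$. Every achievable pair satisfies
$$F\big(\lambda(R_1)+\lambda(R_2)\big)\le\iota\Big(1+12\rho\ln\frac e\iota\Big).$$

*Remark 5.* The achievable region (5) is the same inequality with right side $\iota$.

*Proof.* Put $\beta=1/\ln(e/\iota)\in(0,1]$. By Lemma 3, $s_k\le\iota$ in the limit $\epsilon=0$. The left side is at most $s_1+s_2\le2\iota$, which settles the case $\beta<\rho$. Assume $\beta\ge\rho$.

Let $\Lambda_k=(1-a_k)/(1+a_k)$, which is finite almost surely. Conditioning on $|a_k|$ and using (4), we obtain
$$E\Lambda_k\le1,\qquad E\sqrt{\Lambda_k}=E\sqrt{1-a_k^2}\le\sqrt{s_k}.\tag{9}$$
Define $\tilde\Lambda_k$ from $\tilde a_k$ in the same way. Since $1+a_1a_2=\frac12(1+a_1)(1+a_2)(1+\Lambda_1\Lambda_2)$,
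$$\Gamma:=E\log(1+a_1a_2)-E\log(1+\tilde a_1\tilde a_2)=E\log(1+\Lambda_1\Lambda_2)-E\log(1+\tilde\Lambda_1\tilde\Lambda_2).$$

We separate the two variables by Mellin inversion. Let $\theta=1/(2+2\beta)\in[\frac14,\frac12)$ and $z=\theta+\mathrm it$. For $x\ge0$,
$$\ln(1+x)=\frac12\int_{-\infty}^{\infty}\frac{x^z}{z\sin\pi z}\,dt.$$
We have $|z|\ge\frac14$ and $|\sin\pi z|^2=\sin^2\pi\theta+\sinh^2\pi t\ge\frac12\cosh^2\pi t$. Hence
$$\frac12\int_{-\infty}^\infty\frac{dt}{|z\sin\pi z|}\le2\sqrt2.$$

By (9), $\Lambda_k^z$ is square-integrable and $\|\Lambda_k^z\|_{1+\beta}\le s_k^\theta$. Fubini's theorem and (F4) give
$$|\Gamma|\le\frac{2\sqrt2}{\ln2}\cdot\frac\rho\beta\,(s_1s_2)^\theta.$$
By (6) and (7), $F(\lambda(R_1)+\lambda(R_2))\le\iota+\epsilon+|\Gamma|$. At $\epsilon=0$,
$$(s_1s_2)^\theta\le\iota^{1/(1+\beta)}\le\iota^{1-\beta}\le e\iota.$$
The theorem follows, since $2\sqrt2\,e/\ln2<12$. ∎

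**Corollary 2.** In Ex. 1, as $p\to\frac12$,
$$R_{\rm sum}=1+h(p)-h^{-1}\big(1-h(p)\big)+O\Big(\rho^3\log\frac1\rho\Big).$$

*Proof.* By concavity, the largest value of $2-R_1-R_2$ subject to $F(\lambda(R_1)+\lambda(R_2))\le y$ is $2F(x/2)$, where $F(x)=y$. By (8), as $y\to0$ this equals
$$F(x)+\frac x2+O\Big(x^2\log\frac1x\Big)=y+h^{-1}(y)+O(y^2).$$
Thms. 2 and 4 place $2-R_{\rm sum}$ between the values at $y=\iota$ and at $y=\iota\big(1+12\rho\ln\frac e\iota\big)$. Finally, $\iota=1-h(p)=\Theta(\rho^2)$. ∎

*Remark 6.* With a common clock, KM coding saves $\iota=I(X_{1,0};X_{2,0})$ bits per symbol over SW coding. By Cor. 2, the best code without one saves only $(1+o(1))\,\iota/\log(1/\iota)$ as the correlation vanishes.

## References

[1] D. Slepian and J. K. Wolf, "Noiseless coding of correlated information sources," *IEEE Trans. Inf. Theory*, vol. 19, 1973.

[2] J. Körner and K. Marton, "How to encode the modulo-two sum of binary sources," *IEEE Trans. Inf. Theory*, vol. 25, 1979.

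[3] R. M. Gray, D. L. Neuhoff and D. S. Ornstein, "Nonblock source coding with a fidelity criterion," *Ann. Probab.*, vol. 3, 1975.

[4] J. C. Kieffer, "Extensions of source coding theorems for block codes to sliding-block codes," *IEEE Trans. Inf. Theory*, vol. 26, 1980.

[5] F. M. J. Willems, "Totally asynchronous Slepian–Wolf data compression," *IEEE Trans. Inf. Theory*, vol. 34, 1988.

[6] B. Rimoldi and R. Urbanke, "Asynchronous Slepian–Wolf coding via source-splitting," *Proc. IEEE ISIT*, 1997.

[7] T. Matsuta and T. Uyematsu, "Coding theorems for asynchronous Slepian–Wolf coding systems," arXiv:1906.02929.

[8] H. S. Witsenhausen, "On sequences of pairs of dependent random variables," *SIAM J. Appl. Math.*, vol. 28, 1975.

[9] J. Y. N. Hui and P. A. Humblet, "The capacity region of the totally asynchronous multiple-access channel," *IEEE Trans. Inf. Theory*, vol. 31, 1985.

[10] P.-C. Wang, Y.-C. Huang and K. R. Narayanan, "Asynchronous physical-layer network coding with quasi-cyclic codes," arXiv:1312.4003.

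[11] R. Ahlswede and T. S. Han, "On source coding with side information via a multiple-access channel and related problems in multi-user information theory," *IEEE Trans. Inf. Theory*, vol. 29, 1983.

[12] Y. Tsujino and S. Watanabe, "The condition for structured coding to improve random coding in the binary modulo-sum problem," arXiv:2606.25570.

[13] S. Shamai and A. D. Wyner, "A binary analog to the entropy-power inequality," *IEEE Trans. Inf. Theory*, vol. 36, 1990.

[14] D. Krithivasan and S. S. Pradhan, "Distributed source coding using Abelian group codes," arXiv:0808.2659.

[15] G. Dueck, "A note on the multiple access channel with correlated sources," *IEEE Trans. Inf. Theory*, vol. 27, 1981.

[16] F. Shirani and S. S. Pradhan, "Finite block-length gains in distributed source coding," *Proc. IEEE ISIT*, 2014.

[17] A. Padakandla, "Communicating correlated sources over an interference channel," arXiv:1701.06977.

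[18] A. D. Wyner and J. Ziv, "A theorem on the entropy of certain binary sequences and applications: Part I," *IEEE Trans. Inf. Theory*, vol. 19, 1973.

[19] A. Bonami, "Étude des coefficients de Fourier des fonctions de $L^p(G)$," *Ann. Inst. Fourier*, vol. 20, 1970.

[20] J. M. Wozencraft and B. Reiffen, *Sequential Decoding*. MIT Press, 1961.
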